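# THE COST OF COMPUTING THE BRST OPERATOR OF A POLYNOMIAL CONSTRAINT ALGEBRA

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Burnel, Caprasse and Dresse showed that the BRST charge of a polynomial algebra of constraints can be computed by an algorithm. We determine the cost of this computation. For brackets of degree at most $q$, their covariant charge is produced to all orders by a straight-line program of polynomial length. Any one coefficient of order $n$ in the ghost momenta is obtained in time $3^{qn}$ times a polynomial. We then prove that no choice of the arbitrary parameters in their construction makes the coefficients easy. For every prescription that is polynomial in the structure constants and independent of the names and normalizations of the constraints, the coefficients for quadratic algebras include nonzero multiples of arbitrary permanents. They are #P-hard to compute and, under the counting exponential time hypothesis, require time exponential in $n$.

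*Keywords*: Gauge Theory; Computer Algebra; Computational Complexity.

## 1. Introduction

The BRST charge encodes the gauge invariance of a constrained Hamiltonian system in one nilpotent function, from which quantization starts [1]. For a Lie algebra of constraints it has two terms. For a nonlinear algebra it is a long series in the ghosts, determined order by order and with a large arbitrariness.

Classes of nonlinear algebras for which the series stops early were found in refs. 2 and 3. Dresse and Henneaux [4] showed that the covariant solution can have arbitrarily high order, even for quadratic algebras. Burnel, Caprasse and Dresse [5] made the construction algorithmic for all polynomial algebras and carried it to order six. Their program II computes the covariant solution. Their program I keeps arbitrary coefficients and chooses them to shorten the answer, which gave a closed form for self-reproducing algebras. Bratchikov [6] later expressed the general solution as a sum over binary trees of nested homotopy operators.

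These works give no bound on the cost of the computation. They also leave open whether a better choice of the arbitrary coefficients could make it easy for general algebras. We answer both questions. The complete covariant charge can be constructed in polynomial time if it is left unexpanded, and one coefficient of order $n$ can be extracted at a cost simply exponential in $n$. Our main result is the matching lower bound, which holds for every choice of the arbitrary coefficients. It is not automatic: anticommuting variables usually produce determinants, which remain easy even for certain noncommuting entries [7].

The upper bounds use a Hamilton–Jacobi argument of the kind familiar from the Poisson sigma model and from generating functions of symplectic groupoids [8, 9, 10]. We use it as a tool and claim no novelty for the device itself.

Sec. 2 states the theorem and puts the covariant charge in a form suited to computation. Sec. 3 describes two algorithms and counts their steps. Sec. 4 treats several algebras and derives the lower bound from two of them. Sec. 5 discusses the scope of the results.

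## 2. The BRST operator

Let $C_1,\ldots,C_N$ be bosonic constraints with

$$\{C_a,C_b\}=\pi_{ab}(C).\tag{2.1}$$

The $\pi_{ab}$ are rational polynomials of degree at most $q$, where $q\ge2$. They have no constant term and satisfy the Jacobi identity identically in $C$. The input of an algorithm is the list of their $R$ nonzero monomials. Its size includes $N$ and $q$, written in unary.

The ghosts $\eta^a$ and their momenta $\mathcal P_a$ are odd and obey $\{\eta^a,\mathcal P_b\}=-\delta^a_b$. Derivatives act from the left. For even $X_a$ and odd $\xi^a$ put

$$\Theta(X,\xi)=\tfrac12\pi_{ab}(X)\,\xi^a\xi^b .$$

A BRST charge is a polynomial $\Omega=\sum_{n=0}^{N-1}\Omega^{(n)}$ of ghost number one, with $\Omega^{(0)}=\eta^aC_a$ and

$$\tfrac12\{\Omega,\Omega\}=\Theta\Big(C,\frac{\partial\Omega}{\partial C}\Big)-\frac{\partial\Omega}{\partial\eta^a}\frac{\partial\Omega}{\partial\mathcal P_a}=0.\tag{2.2}$$

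The *order* $n$ is the degree in the momenta.

Let $\delta=C_a\,\partial/\partial\mathcal P_a$ and $\sigma=\mathcal P_a\,\partial/\partial C_a$. The *covariant charge* of refs. 4 and 5 has $\Omega^{(n)}$ in the image of $\sigma$ for $n\ge1$. Hence

$$\sigma\Omega^{(n)}=0\qquad(n\ge1).\tag{2.3}$$

This condition determines it. At the lowest order where two such charges differ, their difference is annihilated by $\delta$, because of (2.2), and by $\sigma$. It then vanishes, since $\delta\sigma+\sigma\delta$ counts the degree in $C$ and $\mathcal P$.

For the lower bound we consider quadratic algebras, $\pi_{ab}=d_{ab}^{ce}C_cC_e$, and all charges given by a prescription of the following kind.

**Definition.** A *rule* gives, for each $N$, a rational polynomial $\Omega(d;C,\eta,\mathcal P)$ of ghost number one which is a BRST charge whenever $d$ satisfies the Jacobi identity. The rule is *natural* if this polynomial is invariant under permutations and rescalings of the $C_a$, accompanied by the corresponding changes of $\mathcal P$, $\eta$ and $d$.

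Every general formula obtained by contracting dummy indices, with numerical coefficients, is a natural rule. This includes the covariant charge and the general formulas of ref. 5 for all values of their parameters $\alpha_i$. A natural rule need not be covariant under general linear redefinitions, and its coefficients may depend on $N$.

**Theorem.**

**(a)** *The covariant charge of (2.1), through order $n$, is computed from $C,\eta,\mathcal P$ by a straight-line program of*

$$O\big(q^4(R+N)\,n^3\big)$$

*additions and multiplications, with rational constants. The program can be written down in polynomial time. For $n=N-1$ it gives the complete charge.*

**(b)** *The coefficient of a given monomial of order $n$ in the covariant charge can be computed in time $3^{qn}$ times a polynomial in the input size. It can also be computed in polynomial time with a #P oracle.*

**(c)** *Fix any natural rule. Computing the coefficient of a given monomial in the charge of a given quadratic algebra is #P-hard, and deciding whether it vanishes is NP-hard, both under Turing reductions. Under the counting exponential time hypothesis, coefficients of order $n$ cannot be computed in time $2^{o(n)}$ times a polynomial in the input size.*

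Here #P is the class of counting problems associated with NP. The counting exponential time hypothesis [12] states that, for some $c>0$, the satisfying assignments of a 3-CNF formula in $v$ variables cannot be counted in time $2^{cv}$.

We first replace the usual recursion by a boundary value problem. Put

$$D=\mathcal P_c\frac{\partial}{\partial X_c},\qquad H=D\Theta,\qquad U_a=\frac{\partial H}{\partial\xi^a},\qquad G^a=\frac{\partial H}{\partial X_a}.$$

We look for even functions $X_a(t)$, odd functions $\xi^a(t)$ and even constants $Y_a$ such that

$$\dot X_a=Y_a-U_a,\qquad \dot\xi^a=G^a,\qquad X(0)=0,\quad X(1)=C,\quad\int_0^1\xi\,dt=\eta.\tag{2.4}$$

Since $H$ is linear in $\mathcal P$, the order $k$ parts $U^{(k)}$ and $G^{(k)}$ involve only lower orders of $X$ and $\xi$. So (2.4) has a unique solution, and it is polynomial. It starts with $X^{(0)}=tC$, $\xi^{(0)}=\eta$, $Y^{(0)}=C$, and for $k\ge1$

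$$\begin{aligned}
Y^{(k)}&=\int_0^1U^{(k)},\qquad X^{(k)}(t)=tY^{(k)}-\int_0^tU^{(k)},\\
\xi^{(k)}(t)&=\int_0^tG^{(k)}-\int_0^1dt'\int_0^{t'}G^{(k)}.
\end{aligned}\tag{2.5}$$

**Lemma 1.** *The covariant charge is given by*

$$\Omega^{(n)}=\frac{1}{n+1}\,\eta^aY_a^{(n)}.\tag{2.6}$$

*Proof.* Define $\Omega=\int_0^1(\xi^a\dot X_a+H)\,dt$ on the solution of (2.4). It has ghost number one and starts with $\eta^aC_a$. Vary $C,\eta,\mathcal P$, integrate by parts and use (2.4). This gives

$$\frac{\partial\Omega}{\partial\eta^a}=Y_a,\qquad\frac{\partial\Omega}{\partial C_a}=\xi^a(1),\qquad\frac{\partial\Omega}{\partial\mathcal P_a}=\int_0^1\frac{\partial\Theta}{\partial X_a}\,dt.\tag{2.7}$$

The first equation implies (2.6), because $\Omega^{(n)}$ has degree $n+1$ in $\eta$.

The Jacobi identity reads $(\partial\Theta/\partial X_a)(\partial\Theta/\partial\xi^a)=0$. Applying the odd derivation $D$ to it gives

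$$G^a\frac{\partial\Theta}{\partial\xi^a}-U_a\frac{\partial\Theta}{\partial X_a}=0.$$

Along the solution we therefore have $d\Theta/dt=Y_a\,\partial\Theta/\partial X_a$. Integrate from 0 to 1 and use $\pi(0)=0$. By (2.7), the result is (2.2).

Finally, $d(\mathcal P_a\xi^a)/dt=D^2\Theta=0$. Hence $\sigma\Omega=\mathcal P_a\xi^a(1)=\mathcal P_a\eta^a$, which is (2.3). ∎

## 3. Description of the Algorithms

Neither algorithm needs to simplify dummy indices or to reduce expressions modulo the Jacobi identity.

### 3.1. Algorithm I

**Input**: the algebra (2.1) and an order $n$.

**Output**: a straight-line program for $\Omega^{(0)},\ldots,\Omega^{(n)}$.

Each function of $t$ is represented by its values at $t=0,1,\ldots,qn$. For $k=1,\ldots,n$ the program does the following:

1. It evaluates $U^{(k)}$ and $G^{(k)}$ at these points from the stored lower orders.
2. It obtains $Y^{(k)}$, $X^{(k)}$ and $\xi^{(k)}$ from (2.5) by interpolation.
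3. It forms $\Omega^{(k)}$ from (2.6).

**a. Exactness of the interpolation**

We claim that $X^{(k)}$ has degree at most $qk+1$ in $t$, and $\xi^{(k)}$ degree at most $qk$. This holds for $k=0$. A term of $U^{(k)}$ or $G^{(k)}$ contains at most $q-1$ factors $X$, and the orders of its factors $X$ and $\xi$ add up to $k-1$. By induction its degree is at most $q(k-1)+q-1=qk-1$. The claim then follows from (2.5).

The $qn+1$ stored values thus determine $U^{(k)}$ and $G^{(k)}$. Each integral in (2.5) is a linear combination of these values, with rational weights computable in polynomial time by Lagrange's formula.

**b. Length of the program**

The polynomials $U$ and $G$ have $O(q^2R)$ terms in all, each with at most $q+1$ factors. They are evaluated through $O(q^3R)$ partial products, which we store order by order. One order of one partial product at one point costs $O(n)$ operations.

There are $n$ orders and $qn+1$ points, so step 1 costs $O(q^4Rn^3)$ in total. Step 2 costs $O(q^2Nn^3)$, and step 3 costs $O(Nn)$. This proves part (a).

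### 3.2. Algorithm II

**Input**: the algebra (2.1) and a monomial $\mathfrak m$ of order $n$.

**Output**: the coefficient of $\mathfrak m$ in the covariant charge.

The same induction shows that $X^{(k)}$ and $Y^{(k)}$ have degree at most $(q-2)k+1$ in $C$, and $\xi^{(k)}$ degree at most $(q-2)k$. We may therefore assume that $\mathfrak m$ has total degree at most

$$(n+1)+n+(q-2)n+1=qn+2 .$$

Run the program of Algorithm I, discarding after each operation every monomial that does not divide $\mathfrak m$. The discarded monomials span an ideal, so the coefficient of $\mathfrak m$ is unaffected.

A multiplication now runs over the ordered pairs of monomials whose product divides $\mathfrak m$. A variable occurring in $\mathfrak m$ with exponent $j$ offers $\binom{j+2}{2}\le3^j$ choices. There are thus at most $3^{qn+2}$ pairs.

Appendix B shows that all the numbers involved have polynomial length, and proves the statement about #P. This completes part (b).

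## 4. Results

### Lie algebras and the first quadratic orders

For $\pi_{ab}=f_{ab}^cC_c$ we have $G=0$, and $U$ does not depend on $X$. The recursion stops after one step and gives $\Omega^{(1)}=\frac12f_{ab}^c\eta^a\eta^b\mathcal P_c$.

For a quadratic algebra put

$$g^e=\mathcal P_c\,d_{ab}^{ce}\eta^a\eta^b,\qquad u_a=-2\mathcal P_c\,d_{ab}^{ce}C_e\eta^b .$$

Then $\xi^{(1)}=(t-\frac12)g$, $X^{(1)}=\frac12t(1-t)u$ and $\eta^aU_a^{(2)}=\frac t2\,g^eu_e$. Hence

$$\Omega^{(1)}=\tfrac12d_{ab}^{ce}\eta^a\eta^b\mathcal P_cC_e,\qquad
\Omega^{(2)}=\tfrac16d_{ab}^{ci}d_{ec}^{jk}\eta^a\eta^b\eta^e\mathcal P_i\mathcal P_jC_k,$$

in agreement with refs. 4 and 5.

### Layered quadratic algebras

From now on a natural rule and the number $N$ are fixed. We show that, on a suitable class of algebras, the relevant terms of the rule depend on only two sequences of numbers.

Call a quadratic algebra *layered* if its generators are of three kinds, $T$, $W$ and $Z$, with the following properties:

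- The $Z$ are central, and $\{W,W\}=0$.
- A bracket $\{T,T\}$ is a combination of products $ZT$, and a bracket $\{T,W\}$ is a combination of products $ZW$.
- The $T$ and $W$ carry positive degrees. In each such product, the degree of the factor $T$ or $W$ is the sum of the degrees of the two arguments of the bracket.

Adding central generators keeps an algebra layered, so the number of generators can always be raised to $N$.

**a. Diagrams**

Consider a monomial in $d,C,\eta,\mathcal P$ occurring in the rule. By invariance under rescalings, each value of an index appears in it equally often as an upper and as a lower index. Join these occurrences in pairs. This produces a diagram in which each $d$ is a vertex with two incoming and two outgoing lines. The ghosts are the *entries* of the diagram. The constraints and momenta are its *exits*.

Suppose the monomial does not vanish on a layered algebra. One outgoing line of each vertex is of kind $Z$, and it must end at an exit because $Z$ is central. Along the other outgoing line the degree strictly increases. The diagram is therefore a disjoint union of rooted binary trees.

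A tree with $v$ vertices has $v+1$ entries and $v+1$ exits. This includes the case $v=0$, a line running from an entry directly to an exit. A term of order $n$ and of degree $j$ in $d$ thus has $n+1-j$ components. In particular $j\le n$, with equality exactly for connected diagrams. Let $\Omega_*$ be the sum of the connected terms.

**Lemma 2.** *On a layered algebra, $\Omega_*$ is a BRST charge.*

*Proof.* Apply the rule to $\varepsilon d$, which is again a layered algebra. The order $n$ part of (2.2) is a polynomial in $\varepsilon$ of degree at most $n+1$. The coefficient of $\varepsilon^{n+1}$ is the order $n$ part of (2.2) for $\Omega_*$. ∎

Call a connected diagram *simple* if its lines carry distinct indices. Such a diagram is determined by its monomial. Let $\Gamma$ be an unlabelled tree whose exits are marked $C$ or $\mathcal P$. Permutations of the constraints act transitively on the simple labellings of $\Gamma$. By naturality, the corresponding terms add up to a single number $w_\Gamma$ times the index contraction described by $\Gamma$, restricted to distinct indices. The numbers $w_\Gamma$ depend only on the rule and on $N$.

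**b. Chains**

Write the generators of kind $W$ as $W(v)$, linear in a vector $v$ of a graded space $V$. Let $\omega$ be the $V$-valued vector of their ghosts. Write $p(v)=v^ip_i$, where the $p_i$ are their momenta.

Suppose that some generators $S_a$ of kind $T$ satisfy

$$\{S_a,W(v)\}=Z_aW(M_av)\qquad\text{(no sum)}\tag{4.1}$$

for certain matrices $M_a$. Let $\theta^a$ be the ghost of $S_a$ and $\rho_a$ the momentum of $Z_a$. Put

$$\mu=\sum_a\theta^a\rho_aM_a,\qquad\nu=\sum_a\theta^aZ_aM_a.\tag{4.2}$$

A *chain* is a connected labelled diagram in which every vertex receives one line of kind $W$ and one entry $\theta^a$. A nonvanishing chain is simple. Indeed, its $\theta^a$ are distinct, hence so are its $Z_a$, and the degree increases along the $W$ lines.

By ghost number, exactly one exit of a chain is a constraint. Each vertex contributes a factor $\mu$ or $\nu$, according as its central exit is a momentum or a constraint. The chains of order $n$ therefore add up to

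$$\gamma_n\,W(\mu^n\omega)+\sum_{i=0}^{n-1}b_{n,i}\;p(\mu^i\nu\mu^{n-1-i}\omega).$$

The numbers $\gamma_n$ and $b_{n,i}$ are fixed linear combinations of the $w_\Gamma$. They do not depend on the $M_a$. When $\mu$ and $\nu$ commute, the sum becomes

$$\gamma_n\,W(\mu^n\omega)+\beta_n\,p(\nu\mu^{n-1}\omega),\qquad\beta_n=\sum_ib_{n,i}.\tag{4.3}$$

### An example with commuting matrices

This example shows that no natural rule can make $\gamma_n$ and $\beta_n$ vanish over a long range of orders. It is a nilpotent variant of the example used in ref. 4 for the covariant charge.

**Lemma 3.** *Let $L\ge1$ and $N\ge6L+1$. There is an $n$ with $L<n\le2L$ such that $\gamma_n\ne0$ or $\beta_n\ne0$.*

*Proof.* Let $V$ have basis $e_0,\ldots,e_{2L}$, with $\deg e_i=i+1$. Let $Je_i=e_{i+1}$ and $Je_{2L}=0$. Take $S_1,\ldots,S_{2L}$ of degree one, mutually commuting, with $M_a=J$ in (4.1). The Jacobi identity holds because $\{S_a,\{S_b,W(v)\}\}=Z_aZ_bW(J^2v)$ is symmetric in $a,b$. This algebra is layered, and every connected term of positive order is a chain.

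Put

$$\gamma(x)=1+\sum_{n=1}^{2L}\gamma_nx^n,\qquad\beta(x)=\sum_{n=1}^{2L}\beta_nx^{n-1}.$$

Apart from the terms of $\Omega^{(0)}$ belonging to the $S_a$ and to the central generators,

$$\Omega_*=W(\gamma(\mu)\omega)+p(\nu\beta(\mu)\omega).$$

We insert this in (2.2), noting that $\nu^2=0$. There are three contributions:

- The term $\Theta$ gives $W(\nu\gamma(\mu)\omega)$.
- The ghost pairs of the $Z_a$ give $W(\nu\gamma'(\mu)\omega)$.
- The pairs $(\omega,p)$ give $-W(\nu\beta(\mu)\gamma(\mu)\omega)$.

The expressions $W(\nu\mu^j\omega)$ with $j<2L$ are nonzero and have different orders. Lemma 2 therefore yields

$$\gamma'=(\beta-1)\,\gamma\pmod{x^{2L}}.\tag{4.4}$$

The only tree with one vertex is $d_{ab}^{ce}\eta^a\eta^b\mathcal P_cC_e$, which here equals $-W(\mu\omega)+p(\nu\omega)$. So $\gamma_1=-\beta_1$. The constant term of (4.4) reads $\gamma_1=\beta_1-1$. Hence $\beta(0)=\frac12$.

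Suppose that $\gamma_n=\beta_n=0$ for $L<n\le2L$. Both sides of (4.4) then have degree less than $2L$, so they are equal as polynomials. But $\beta-1\ne0$, so the right side is nonzero and has degree at least $\deg\gamma$. The left side is zero or has smaller degree. This is a contradiction. ∎

For the covariant charge, (2.3) adds the relation $\gamma+x\beta=1$. Then (4.4) becomes $x\gamma'=(1-x-\gamma)\gamma$. Its unique power series solution with $\gamma(0)=1$ is $x/(e^x-1)$. Thus

$$\gamma_n=-\beta_n=B_n/n!,\tag{4.5}$$

where the $B_n$ are the Bernoulli numbers. Up to signs, these are the coefficients obtained recursively in ref. 4. Another solution of (4.4) is $\gamma=e^{-x/2}$, $\beta=\frac12$. It has the weights $1/(2^nn!)$ of the closed form in ref. 5.

### An example with noncommuting matrices

We now make the $M_a$ noncommuting, so that $\mu^n$ contains a permanent. Layered matrices are used in a similar way in work on noncommutative determinants [13]. The difficulty here is that the Jacobi identity forces $\{S_a,S_b\}\ne0$, which brings in other trees with unknown weights. We choose the brackets so that all these other contributions vanish.

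Let $A$ be an integer $\ell\times\ell$ matrix with no zero column. Let $V$ have basis $e_0,\ldots,e_\ell,f_0,\ldots,f_\ell$, with $\deg e_i=i+1$ and $\deg f_i=i+2$. Let $\mathfrak h$ be the Lie algebra spanned by the following operators:

- $E_{ij}$ for $0\le j<i\le\ell$, of degree $i-j$. It sends $e_j$ to $e_i$ and $f_j$ to $f_i$, and kills the other basis vectors.
- $K$, of degree one, with $Ke_i=f_i$ and $Kf_i=0$. It is central in $\mathfrak h$.

On homogeneous elements define

$$h\cdot k=\frac{\deg k}{\deg h+\deg k}\,[h,k].\tag{4.6}$$

This is the classical left-symmetric product of a positively graded Lie algebra [14].

The constraints are $T_a(h)$, $Z_a$ and $W(v)$, where $a=0,\ldots,\ell$ and $T_a(h)$ is linear in $h\in\mathfrak h$. Their nonzero brackets are

$$\begin{aligned}
\{T_a(h),T_b(k)\}&=Z_aT_b(h\cdot k)-Z_bT_a(k\cdot h),\\
\{T_a(h),W(v)\}&=Z_aW(hv).
\end{aligned}\tag{4.7}$$

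The Jacobi identity is verified in Appendix A. Put

$$M_0=K,\qquad M_a=\sum_{i=1}^\ell A_{ia}E_{i,i-1}\quad(1\le a\le\ell).$$

For each $a$, choose a homogeneous basis of $\mathfrak h$ containing $M_a$, and use it for the generators $T_a$. Then $S_a=T_a(M_a)$ is a generator and satisfies (4.1). The algebra is layered and has $O(\ell^3)$ generators. Its structure constants are computed from $A$ in polynomial time.

Let $\omega^0$ be the ghost of $W(e_0)$. Consider the following two monomials, both of order $n=\ell+1$:

$$\begin{aligned}
\mathfrak m_\gamma&=(\theta^0\rho_0)(\theta^1\rho_1)\cdots(\theta^\ell\rho_\ell)\,\omega^0\,W(f_\ell),\\
\mathfrak m_\beta&=(\theta^0Z_0)(\theta^1\rho_1)\cdots(\theta^\ell\rho_\ell)\,\omega^0\,p(f_\ell).
\end{aligned}$$

**Lemma 4.** *In the charge that the rule assigns to (4.7), the coefficient of $\mathfrak m_\gamma$ is $n\gamma_n\operatorname{per}A$, and the coefficient of $\mathfrak m_\beta$ is $\beta_n\operatorname{per}A$.*

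*Proof.* Each monomial has only one exit of kind $T$ or $W$, and no entry of kind $Z$. Every contributing diagram is therefore connected.

Every contributing diagram is also simple. Its central exits are distinct, and its $W$ lines form one path of increasing degree. By (4.7), an outgoing $T$ line inherits its subscript $a$ from an incoming one. The $T$ lines with subscript $a$ thus lie on the path starting at the unique entry $\theta^a$, and they have different degrees.

It follows that the two coefficients can be read from the contractions $\Gamma$, weighted by $w_\Gamma$, without the restriction to distinct indices. In these contractions we set to zero all variables except $\theta^a,\rho_a,Z_0,\omega,p$ and $W$. Then $\nu=\theta^0Z_0K$.

Fix $\Gamma$ and the kinds of its lines. Split each vertex of type $\{T,T\}$ into the two terms of (4.7). In each resulting piece, every vertex sends the subscript of one incoming $T$ line to its central exit. If there is a second subscript, the vertex passes it on. Each entry $\theta^aM_a$ is thereby paired with exactly one central exit. Summation over $a$ turns this pair into $\mu$ or $\nu$. Up to a constant, the piece is built from copies of $\mu$ and at most one $\nu$, using the product (4.6) and the action on $\omega$.

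If there is a vertex of type $\{T,T\}$, there is one whose two incoming lines are both entries. It produces $\mu\cdot\mu$, $\mu\cdot\nu$ or $\nu\cdot\mu$. All the $M_a$ have degree one and the $\theta^a\rho_a$ commute, so

$$\mu\cdot\mu=\tfrac12[\mu,\mu]=0 .$$

The other two products vanish because $K$ is central. Only chains remain. Since $\mu$ and $\nu$ commute, their sum is (4.3).

Finally, summing over the permutations $\tau$ of $1,\ldots,\ell$,

$$\sum_\tau M_{\tau(\ell)}\cdots M_{\tau(1)}\,e_0=\sum_\tau\prod_{i=1}^\ell A_{i\tau(i)}\;e_\ell=(\operatorname{per}A)\,e_\ell .$$

No signs occur, because the $\theta^a\rho_a$ are even. In $\mu^n$ the factor $K$ can occupy any of $n$ positions. In $\nu\mu^{n-1}$ its position is fixed. ∎

For the covariant charge, Lemma 4 and (4.5) show that the coefficient of $\mathfrak m_\gamma$ is exactly

$$\frac{B_n}{(n-1)!}\,\operatorname{per}A .$$

### General quadratic algebras

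We now prove part (c). We use three published facts.

- The permanent of an integer matrix is #P-hard to compute [11].
- The reduction in ref. 11 turns a Boolean formula into an integer matrix whose permanent is a power of 4 times the number of satisfying assignments. Deciding whether a permanent is nonzero is therefore NP-hard.
- Under the counting exponential time hypothesis, the permanent of an $L\times L$ matrix with entries $0,\pm1$ cannot be computed in time $2^{o(L)}$ [12].

Let $A$ be an integer $L\times L$ matrix. If it has a zero column, its permanent is zero. Otherwise choose one value $N=O(L^3)$ that is at least $6L+1$ and large enough for all the algebras (4.7) with $\ell<2L$. Complete each algebra to $N$ generators with central ones. The same numbers $\gamma_n,\beta_n$ then apply to all of them.

For $n=L+1,\ldots,2L$, form the algebra (4.7) from the identity matrix of size $n-1$, and ask for the coefficients of $\mathfrak m_\gamma$ and $\mathfrak m_\beta$. By Lemma 4, the answers are $n\gamma_n$ and $\beta_n$. By Lemma 3, at least one of these $2L$ answers is nonzero. Keep that value of $n$ and that monomial.

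Now complete $A$ by an identity block to size $n-1$, which does not change its permanent. Ask for the coefficient of the same monomial in the corresponding algebra. The ratio of the two answers is $\operatorname{per}A$.

We have used $2L+1$ coefficients, of order at most $2L$, of algebras of polynomial size. The remaining work is polynomial in the size of $A$ and of the answers. This proves #P-hardness. An algorithm running in time $2^{o(n)}$ times a polynomial would give $\operatorname{per}A$ in time $2^{o(L)}$ for entries $0,\pm1$, which proves the exponential bound. The same procedure, with tests for zero only, decides whether $\operatorname{per}A=0$. This completes the proof of the theorem. ∎

## 5. Conclusions

The BRST charge of a polynomial algebra behaves differently according to the form in which it is wanted. As an unexpanded expression, the complete covariant charge is obtained in polynomial time. For fixed $q$, a single coefficient is obtained in polynomial time up to orders $n=O(\log N)$. At general order the problem is complete for #P under Turing reductions, and its cost is $2^{\Theta(n)}$ up to polynomial factors if the counting exponential time hypothesis holds.

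The lower bound appears as soon as the brackets are quadratic, and it applies to every value of the arbitrary coefficients of ref. 5. Those coefficients can shorten the answer, and can give an easy closed form on a special family. Unless permanents are easy, they cannot do so for all quadratic algebras.

Part (c) is a statement about general rules, and it does not cover every conceivable algorithm. A procedure that uses an ordering of the constraints, or branches on the values of the structure constants, is outside its scope. The distinction is real. The algebras (4.7) can be viewed as Lie algebras with central parameters $Z_a$, and this gives them a charge of order one. By Lemmas 3 and 4, no natural rule produces that charge on all of them. Whether some procedure outside our class gives easy coefficients for every algebra remains open.

We have not determined the best base of the exponential. The constraints were bosonic, the brackets were classical, and no implementation of the algorithms is reported.

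## Appendix A

We verify the Jacobi identity for (4.7). Let $\Lambda$ be the invertible derivation of $\mathfrak h$ that multiplies each homogeneous element by its degree. Then $h\cdot k=\Lambda^{-1}[h,\Lambda k]$, and so

$$h\cdot k-k\cdot h=[h,k],\qquad h\cdot(k\cdot l)-k\cdot(h\cdot l)=[h,k]\cdot l.\tag{A.1}$$

For the triple $T_a(h),T_b(k),T_c(l)$, the cyclic sum of double brackets is

$$Z_aZ_b\,T_c\Big(h\cdot(k\cdot l)-k\cdot(h\cdot l)-(h\cdot k-k\cdot h)\cdot l\Big)+\text{cyclic},$$

where the pairs $(a,h),(b,k),(c,l)$ are permuted cyclically. Each term vanishes by (A.1).

For the triple $T_a(h),T_b(k),W(v)$, we have

$$\{T_a(h),\{T_b(k),W(v)\}\}-\{T_b(k),\{T_a(h),W(v)\}\}=Z_aZ_bW([h,k]v),$$

$$\{\{T_a(h),T_b(k)\},W(v)\}=Z_aZ_bW\big((h\cdot k-k\cdot h)v\big).$$

These agree by (A.1). Triples containing a $Z$ or two $W$ satisfy the identity trivially.

## Appendix B

We bound the numbers in Algorithm II. Let $\Delta$ be a common denominator of the structure constants and of the interpolation weights of sec. 3.1. Both $\Delta$ and these numbers have polynomial length.

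Unfold (2.5) completely. A stored value of $X$, $\xi$ or $Y$ of order $k$ becomes a sum indexed by labelled rooted trees with $k$ nodes. Each node records a term of $U$ or $G$ and an interpolation point. The contribution of a tree is a product of:

- $k$ structure constants, with the integer factors coming from differentiation;
- $k$ interpolation weights;
- $k$ momenta;
- at most $qk+1$ factors $\eta^a$ or $jC_a$, where $0\le j\le qn$.

A labelled tree is specified by polynomially many bits. After multiplication by $\Delta^{2k}$, its contribution is a monomial times an integer computable in polynomial time. Every coefficient of a stored value is therefore a sum of at most exponentially many integers of polynomial length, divided by $\Delta^{2k}$. Such a number has polynomial length. The same holds for the partial products and partial sums, since each product has at most $q+1$ factors.

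In particular, $(n+1)\Delta^{2n}$ times the coefficient of $\mathfrak m$ in $\Omega^{(n)}$ is a sum, over strings of polynomial length, of integers computable in polynomial time. Separating the positive and negative terms writes it as a difference of two #P functions.
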